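\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\target}{K_7^{=}}
\newcommand{\bd}{\partial}

\title{A short proof that every graph with no $\target$ minor is $6$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\target$ be the graph $K_7$ with two independent edges removed. Dvořák, Norin, and Rahman proved that graphs with no $\target$ minor are $6$-colorable. We give a short proof whose only outside ingredients are Menger's theorem and Mader's theorem on the connectivity of contraction-critical graphs. The rooted minor theorems behind the earlier proofs are replaced by a single induction. It also yields the sharp density bound of Chang, Deng, Tang, and Yang: $4n-9$ edges force a $\target$ minor in a $5$-connected graph with $n\ge 7$ vertices.
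\end{abstract}

\section{Introduction and main result}

Hadwiger~\cite{Had} conjectured that graphs with no $K_{k+1}$ minor are $k$-colorable. For $k\le 3$ this is elementary, and the cases $k=4$ and $k=5$ were reduced to the Four Color Theorem by Wagner~\cite{Wag} and by Robertson, Seymour, and Thomas~\cite{RST}. A recent preprint~\cite{Ope} reports counterexamples for large $k$, but the case $k=6$ remains undecided.

More is known when a graph slightly smaller than $K_7$ is excluded. We write $K_t^-$ for $K_t$ minus an edge, and $K_7^\vee$ and $\target$ for $K_7$ minus two adjacent and two independent edges, respectively. Jakobsen~\cite{Jak} showed that six colors suffice when both $K_7^\vee$ and $\target$ are excluded, and Norin and Totschnig~\cite{NT} showed this when only $K_7^\vee$ is. Our purpose is to give a short proof of the corresponding result for $\target$.

\begin{theorem}[Dvořák, Norin, and Rahman~\cite{DNR}]\label{thm:coloring}
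Every graph with no $\target$ minor is $6$-colorable.
\end{theorem}

Kawarabayashi and Simon~\cite{KS} and, independently, Erginsoy~\cite{Erg} have since extended the theorem to $K_7^-$. All these proofs have two parts. A brief argument shows that a minimal counterexample is $7$-connected and has at most five vertices of degree seven. A density theorem then gives the minor. The following one was proved in~\cite{DNR} with $4n-7$ in place of $4n-9$, and we reprove it in its sharp form.

\begin{theorem}[Chang, Deng, Tang, and Yang~\cite{CDTY}]\label{thm:density}
If a $5$-connected graph has $n\ge 7$ vertices and at least $4n-9$ edges, then it has a $\target$ minor.
\end{theorem}

Nearly all the work lies in the density theorem. One would like to contract edges that lie in at most three triangles until a vertex of small degree has a dense neighborhood. The obstacle is a $5$-cut containing both ends of such an edge. In~\cite{DNR}, the two sides of the cut are handled by two different theorems on graphs with five roots. The first, due to Dvořák~\cite{Dvo}, lists the $5$-vertex rooted minors forced by each density. It takes a separate paper and relies on the characterization of rooted $K_4$ minors~\cite{FW}. The second provides two additional branch sets. A third induction, over unrooted graphs with consistently oriented small cuts, combines the two. The later papers~\cite{CDTY,KS,Erg} work with a stronger form of the second theorem, and both proofs for $K_7^-$ use Dvořák's theorem as well.

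We use none of these results. Instead, we prove one rooted theorem and apply it to both sides of the cut. Its principal case is the following.

\begin{theorem}\label{thm:special}
Let $G$ be a $5$-connected graph with $n$ vertices and at least $4n-10$ edges, and let $X$ be a set of five of its vertices. Then $G$ has a $K_6^-$ minor in which five branch sets contain one vertex of $X$ each and the sixth is adjacent to all of them.
\end{theorem}

This fits the problem because $\target$ consists of $K_5^-$ and two non-adjacent vertices joined to all of it. Contracting the sixth branch set into an end of the missing edge also recovers Dvořák's $4n-10$ bound for rooted $K_5$ minors, though not his finer list. We do not obtain the result for $K_7^-$.

Three choices keep the induction short. First, at lower densities we only count the edges obtained between the roots, and do not prescribe them. Second, we always ask for the sixth branch set, which preserves enough connectivity when one side of a cut is replaced by a minor. Third, we relax $5$-connectivity by a degeneracy condition rather than a density condition, so that the auxiliary rooted minors come straight from Menger's theorem.

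Several ideas are borrowed. Allowing small cuts with a sparse side, and reducing a maximal such side, go back to Thomas and Wollan~\cite{TW,Wol}. Grading the statement by density, so that a side of a $5$-cut can be traded for edges, is the plan of~\cite{Dvo}. Section~\ref{sec:four} adapts the dart reduction of~\cite[Section~3]{DNR}, and Lemma~\ref{lem:local} is essentially~\cite[Lemma~6.4]{DNR}. Section~\ref{sec:coloring} follows~\cite{DNR,NT}, except that an elementary argument replaces the theorem of Kriesell and Mohr~\cite{KM}. We prove each of these steps in full.

The paper is arranged as follows. Section~\ref{sec:prelim} gives the definitions and states the rooted theorem. Sections~\ref{sec:four} and~\ref{sec:five} restrict the cuts of order at most four and of order five in a minimal counterexample. Section~\ref{sec:density} completes the induction and derives Theorem~\ref{thm:density}, and Section~\ref{sec:coloring} derives Theorem~\ref{thm:coloring}.

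\subsection{AI usage}

The proof was found and written by an AI system. No step depends on a computer calculation.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph, and two disjoint sets are \emph{adjacent} if an edge joins them. A \emph{model} of $H$ in $G$ assigns pairwise disjoint connected \emph{branch sets} to the vertices of $H$, so that adjacent vertices receive adjacent sets.

A \emph{$k$-rooted graph} is a graph $G$ with a set $X_G$ of $k$ vertices, called \emph{roots}. A $k$-rooted graph $H$ is a \emph{rooted minor} of $G$ if it has a model in $G$ in which the branch set of each root of $H$ contains a root of $G$. The \emph{weight} of $G$ is
$$\Phi(G)=|E(G)|-4|V(G)\setminus X_G|.$$
Note that edges between roots are counted.

A \emph{fragment} is a non-empty set $Y\subseteq V(G)\setminus X_G$. It is \emph{proper} if $Y\ne V(G)\setminus X_G$. Its \emph{boundary} $\bd Y=\bd_GY$ consists of the vertices outside $Y$ with a neighbor in $Y$. We call $Y$ a \emph{$k$-fragment} if $|\bd Y|=k$, and a \emph{$(\le\!k)$-fragment} if $|\bd Y|\le k$. Let $R_Y=R^G_Y$ be the graph $G[Y\cup\bd Y]$ with root set $\bd Y$. Let $\rho(Y)$ be the number of edges with an end in $Y$, minus $4|Y|$, and let $\rho(\emptyset)=0$. Thus
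$$\Phi(R_Y)=\rho(Y)+|E(G[\bd Y])|.$$

The \emph{core} of $Y$ is the largest set $K\subseteq Y$ such that every vertex of $K$ has at least five neighbors in $K\cup\bd Y$. It is what remains of $Y$ when we delete vertices of $Y$ of degree at most four for as long as possible. The fragment $Y$ is \emph{thick} if its core has at least two vertices. A $5$-rooted graph is \emph{tame} if it has no thick $(\le\!4)$-fragment; this is our substitute for $5$-connectivity. If $Y$ is a $5$-fragment of a tame graph $G$, then $R_Y$ is tame, since subsets of $Y$ have the same boundaries and cores in $R_Y$ as in $G$.

A \emph{fan} of a non-root vertex $v$ consists of one path from $v$ to each root, with any two of the paths meeting only in $v$.

\begin{observation}\label{obs:core}
Let $Y$ be a $k$-fragment with core $K$, where $k\le 5$.
\begin{itemize}
\item[(a)] If $Y$ is not thick, then $\rho(Y)\le k-4$.
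\item[(b)] Every $(\le\!4)$-fragment $Y'\subseteq Y$ that meets $K$ is thick.
\item[(c)] If $Y$ is thick and contains no thick fragment with a smaller boundary, then two vertices of $Y$ have fans in $R_Y$.
\end{itemize}
\end{observation}
\begin{proof}
In (a), we can delete the vertices of $Y$ one at a time so that each except the last has degree at most four when deleted. The last one has degree at most $k$.

In (b), each vertex of $K\cap Y'$ has at least five neighbors in $(K\cap Y')\cup\bd Y'$. Hence $K\cap Y'$ lies in the core of $Y'$, and it has at least two vertices because $|\bd Y'|\le4$.

In (c), suppose that $v\in K$ has no fan in $R_Y$. By Menger's theorem, $v$ lies in a fragment $Y'\subseteq Y$ with $|\bd Y'|<k$. This fragment is thick by (b), a contradiction.
\end{proof}

\begin{observation}\label{obs:link}
Let $G$ be $5$-rooted, and let a fragment $Z$ contain a vertex $v$ with a fan in $G$. Then $|\bd Z|\ge5$. If $|\bd Z|=5$, then $v$ has a fan in $R_Z$, the graph $G-Z$ has five disjoint paths from $\bd Z$ to $X_G$, and $R_Z$ is a rooted minor of $G$.
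\end{observation}
\begin{proof}
Each path of the fan meets $\bd Z$. If $|\bd Z|=5$, then it does so exactly once, and we split it at that vertex. Contracting the five terminal segments gives the rooted minor.
\end{proof}

We now describe the minors that we look for. A \emph{cone} in a rooted graph $G$ consists of pairwise disjoint connected sets $B$ and $B_x$ for $x\in X_G$, such that $x\in B_x$ and $B$ is adjacent to every $B_x$. Its \emph{base} is the graph on $X_G$ in which $x$ and $y$ are adjacent when $B_x$ and $B_y$ are. In particular, the base contains $G[X_G]$.

Observe that $G$ has a cone if and only if some component of $G-X_G$ is adjacent to every root. In that case, let $m(G)$ be the maximum number of edges in the base of a cone. A cone in a rooted minor of $G$ gives a cone in $G$ whose base contains a copy of the original base.

We say that a graph is \emph{almost connected} if all its vertices, with at most one exception, lie in the same component.

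\begin{lemma}\label{lem:twofans}
Suppose that distinct vertices $v$ and $v'$ have fans in a rooted graph $G$. Then $G$ has a cone with an almost connected base $F$, such that two roots lie in the same component of $F$ exactly when they lie in the same component of $G-v$.
\end{lemma}
\begin{proof}
Let $B=\{v\}$, and let the sets $B_x$ be the paths of the fan of $v$, with $v$ removed. As long as some unused vertex has a neighbor in a set $B_x$, add it to that set. In the end, each component of $G-v$ that contains a root is partitioned into sets $B_x$, and so the components of $F$ are as described. At most one path of the fan of $v'$ contains $v$, and thus $F$ is almost connected.
\end{proof}

We can now state the rooted theorem.

\begin{theorem}\label{thm:rooted}
If a tame $5$-rooted graph $G$ has a cone, then
$$m(G)\ge\min(9,\Phi(G)-1).$$
\end{theorem}

A $5$-connected graph with any five roots has no $(\le\!4)$-fragment, and so it is tame and has a cone. Hence Theorem~\ref{thm:special} is a special case.

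\section{Reducible $(\le\!4)$-fragments}\label{sec:four}

Until Theorem~\ref{thm:rooted} is proved, a \emph{counterexample} is a tame $5$-rooted graph $G$ that has a cone and satisfies $m(G)\le 8$ and $\Phi(G)\ge m(G)+2$. One graph is \emph{smaller} than another if it has fewer vertices, or equally many vertices and fewer edges. A counterexample is \emph{minimal} if no counterexample is smaller. Minimality is always used in the following form.

\begin{observation}\label{obs:min}
Let $G$ be a minimal counterexample, and let $H$ be a smaller rooted minor of $G$ that is tame and has a cone. Then
$$\Phi(H)\le m(H)+1\le m(G)+1<\Phi(G).$$
\end{observation}
\begin{proof}
We have $m(H)\le m(G)\le8$, and $H$ is not a counterexample.
\end{proof}

The same operation serves in this section and the next. Let $Z$ be a $(\le\!5)$-fragment of a $5$-rooted graph $G$, let $S=\bd_GZ$, and let $F$ be the base of a cone in $R_Z$. To \emph{replace $Z$ using $F$}, we delete $Z$, add the edges of $F$, and add a new non-root vertex $z$ with neighborhood $S$. The resulting graph $G'$ is a rooted minor of $G$, and
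\begin{equation}\label{eq:replace}
\Phi(G')-\Phi(G)=|E(F)|+|S|-4-\Phi(R_Z).
\end{equation}
We can also obtain $G'$ by identifying the vertices of $Z$ and adding edges, and so if $G$ has a cone, then $G'$ has one too.

For a fragment $W$ of $G'$, let $W^*=(W\setminus\{z\})\cup Z$. Then $\bd_GW^*=\bd_{G'}(W\cup\{z\})$, and $R^{G'}_{W\cup\{z\}}$ is a rooted minor of $R^G_{W^*}$. The next lemma describes how the replacement can destroy tameness.

\begin{lemma}\label{lem:replace}
In this situation, suppose that $G$ is tame and $F$ is almost connected. Let $W$ be a thick $(\le\!4)$-fragment of $G'$, and let $L=S\setminus(W\cup\bd_{G'}W)$. Then one of the following holds:
\begin{itemize}
\item[(i)] $z\in W$;
\item[(ii)] $z\in\bd_{G'}W$ and $|L|\le1$;
\item[(iii)] $z\in\bd_{G'}W$, $|S|=5$, and $|W\cap S|=|L|=2$.
\end{itemize}
Moreover, $\bd_GW^*=(\bd_{G'}W\setminus\{z\})\cup L$. In particular, $|\bd_GW^*|\le4$ in cases (i) and (ii).
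\end{lemma}
\begin{proof}
The formula for $\bd_GW^*$ holds because $z$ has neighborhood $S$. If $z\in W$, then $L=\emptyset$. Hence, suppose that $z\notin W$.

Vertices outside $S\cup\{z\}$ have the same neighbors in $G'$ as in $G$. Since $G$ is tame, every thick $(\le\!4)$-fragment of $G'$ therefore meets $S\cup\{z\}$. So $W$ meets $S$, and $z\in\bd_{G'}W$.

Suppose that $W\cap S=\{a\}$. Then $W\setminus\{a\}$ meets the core of $W$, and its boundary lies in $(\bd_{G'}W\setminus\{z\})\cup\{a\}$. By Observation~\ref{obs:core}(b), it is a thick $(\le\!4)$-fragment of $G'$. This is impossible, since it avoids $S\cup\{z\}$. Thus $|W\cap S|\ge2$.

No edge of $F$ joins $W\cap S$ to $L$. If $|L|\ge2$, then these two sets cannot cover $S$, because $F$ is almost connected. As $|S|\le5$, this gives (iii).
\end{proof}

A $(\le\!4)$-fragment $Z$ is \emph{reducible} if $|Z|\ge2$ and $R_Z$ has a cone with an almost connected base.

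\begin{lemma}\label{lem:noreducible}
No fragment of a minimal counterexample is reducible.
\end{lemma}
\begin{proof}
Otherwise, let $Z$ be an inclusionwise-maximal reducible fragment of a minimal counterexample $G$. Let $G'$ arise by replacing $Z$ using an almost connected base $F$. Since $Z$ is not thick and $F$ contains $G[\bd Z]$, Observation~\ref{obs:core}(a) and~\eqref{eq:replace} give $\Phi(G')\ge\Phi(G)$. By Observation~\ref{obs:min}, the graph $G'$ is not tame.

Choose a thick $(\le\!4)$-fragment $W$ of $G'$ with the smallest possible boundary. By Observation~\ref{obs:core}(c), two vertices of $W$ have fans in $R^{G'}_W$. We claim that they also have fans in $R^{G'}_{W\cup\{z\}}$. Since $|\bd Z|\le4$, case (i) or (ii) of Lemma~\ref{lem:replace} holds. In case (i) there is nothing to prove. In case (ii), we extend the path ending in $z$ by the edge to the vertex of $L$, or discard this path if $L=\emptyset$.

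By Lemma~\ref{lem:twofans}, the graph $R^{G'}_{W\cup\{z\}}$ has a cone with an almost connected base, and hence so does $R^G_{W^*}$. Thus $W^*$ is reducible. As $|W|\ge2$, it strictly contains $Z$, a contradiction.
\end{proof}

Call a fragment of $G$ \emph{linked} if two of its vertices have fans in $G$.

\begin{corollary}\label{cor:linked}
Every thick $5$-fragment $Y$ of a minimal counterexample $G$ is linked.
\end{corollary}
\begin{proof}
By Observation~\ref{obs:core}(c), two vertices of $Y$ have fans in $R_Y$. By Menger's theorem, for some $k\le5$ the graph $G-Y$ has $k$ disjoint $X_G$--$\bd Y$ paths, as well as a set $T$ of $k$ vertices that meets all $X_G$--$\bd Y$ paths. If $k=5$, then the paths extend both fans to $X_G$, as required.

Suppose that $k\le4$, and let $Z$ be the union of the components of $G-T$ that contain no root. Then $Y\subseteq Z$. Each of the $k$ paths meets $T$ once and lies in $Z$ from then on, and so $\bd Z=T$. Keep the $k$ paths of each fan that end on these paths, and extend them to $T$. This gives two fans in $R_Z$. By Lemma~\ref{lem:twofans}, the fragment $Z$ is reducible, contrary to Lemma~\ref{lem:noreducible}.
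\end{proof}

\section{Restricting the $5$-fragments}\label{sec:five}

To replace a $5$-fragment, we need a base that is almost connected and also has enough edges.

\begin{lemma}\label{lem:base}
Let $Z$ be a linked proper $5$-fragment of a minimal counterexample $G$. Then $\Phi(R_Z)\le m(R_Z)+1$. Moreover, $R_Z$ has a cone whose base $F$ is almost connected and satisfies
$$|E(F)|\ge\Phi(R_Z)-1\qquad\text{and}\qquad m(R_Z)\le\max(|E(F)|,4).$$
\end{lemma}
\begin{proof}
By Observation~\ref{obs:link}, the tame graph $R_Z$ is a rooted minor of $G$, and two vertices $v$ and $v'$ have fans in $R_Z$. Hence the first inequality follows from Observation~\ref{obs:min}.

A graph with five vertices and at least five edges is almost connected. So if $m(R_Z)\ge5$, we can take any base with $m(R_Z)$ edges. Suppose that $m(R_Z)\le4$, and let $F$ be given by Lemma~\ref{lem:twofans} for $R_Z$, $v$, and $v'$. If $F$ is connected, then $|E(F)|\ge4\ge\Phi(R_Z)-1$, and we are done.

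Otherwise, some component of $R_Z-v$, with vertex set $A$, contains exactly one root $s$ and does not contain $v'$. Let $H$ be the graph $R_Z-A$ with roots $(\bd Z\setminus\{s\})\cup\{v\}$. It is a tame rooted minor of $R_Z$ in which $v'$ has a fan, and thus $\Phi(H)\le m(H)+1\le5$ by Observation~\ref{obs:min}. The set $A\setminus\{s\}$ is empty or a $(\le\!2)$-fragment, and so $\rho(A\setminus\{s\})\le0$. Accounting for the vertex $v$ and the possible edge $sv$, we get
$$\Phi(R_Z)\le\Phi(H)-4+1+\rho(A\setminus\{s\})\le2.$$
Since $|E(F)|\ge3$, the claim follows.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:nofive}
A minimal counterexample has no thick proper $(\le\!5)$-fragment.
\end{lemma}
\begin{proof}
Let $G$ be a minimal counterexample. By tameness and Corollary~\ref{cor:linked}, it suffices to show that $G$ has no linked proper $5$-fragment. Suppose that it has one. Choose such a fragment $Z$ with $m(R_Z)$ maximum, and subject to that with $|Z|$ maximum. Let $S=\bd_GZ$, let $F$ be given by Lemma~\ref{lem:base}, and let $G'$ arise by replacing $Z$ using $F$. Then $\Phi(G')\ge\Phi(G)$ by~\eqref{eq:replace}. By Observation~\ref{obs:min}, the graph $G'$ has a thick $(\le\!4)$-fragment $W$.

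The fragment $W^*$ strictly contains $Z$. Hence it is linked, and $|\bd_GW^*|\ge5$. It follows that case (iii) of Lemma~\ref{lem:replace} holds and $|\bd_GW^*|=5$. Observation~\ref{obs:link}, applied to $G$ and then to $R_{W^*}$, shows that $R_Z$ is a rooted minor of $R_{W^*}$. Thus $m(R_{W^*})\ge m(R_Z)$, and the choice of $Z$ forces $W^*=V(G)\setminus X_G$. We can therefore label the vertices so that
\begin{align*}
S&=\{a_1,a_2,r,b_1,b_2\},& W\cap S&=\{a_1,a_2\},\\
X_G&=\{x_1,x_2,r,b_1,b_2\},& \bd_{G'}W&=\{z,r,x_1,x_2\}.
\end{align*}
The base $F$ has no edge between $\{a_1,a_2\}$ and $\{b_1,b_2\}$. Hence $|E(F)|\le6$, and $m(R_Z)\le6$ by Lemma~\ref{lem:base}.

Let $Y=W\setminus\{a_1,a_2\}$ and $T=\{a_1,a_2,r,x_1,x_2\}$, so that $\bd_GY\subseteq T$. Let $p\le7$ be the number of edges of $G[T]$ incident with $x_1$ or $x_2$. Let $q$ be the number of edges of $G$ between $\{x_1,x_2\}$ and $\{b_1,b_2\}$. The non-root vertices of $G$ outside $Z$ are $a_1$, $a_2$, and those of $Y$, and thus
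$$\Phi(G)=\Phi(R_Z)+q+\bigl(\rho(Y)+p-8\bigr).$$
We claim that $\rho(Y)+p\le8$. If $Y$ is empty or not thick, this holds because $\rho(Y)\le1$. Otherwise, $Y$ is a proper $5$-fragment with boundary $T$, and it is linked by Corollary~\ref{cor:linked}. Then Lemma~\ref{lem:base} and the choice of $Z$ give
$$\rho(Y)+p\le\Phi(R_Y)\le m(R_Y)+1\le m(R_Z)+1\le7.$$
This proves the claim, and so $\Phi(G)\le\Phi(R_Z)+q$.

Finally, extend the cone with base $F$ along five disjoint paths from $S$ to $X_G$ in $G-Z$. The paths at $r$, $b_1$, and $b_2$ are trivial, and the other two join $\{a_1,a_2\}$ to $\{x_1,x_2\}$. We obtain a cone in $G$. Its base contains a copy of $F$ with no edge between $\{x_1,x_2\}$ and $\{b_1,b_2\}$, together with the $q$ edges of $G$ between these pairs. Therefore
$$m(G)\ge|E(F)|+q\ge\Phi(R_Z)-1+q\ge\Phi(G)-1,$$
a contradiction.
\end{proof}

\section{Density of $\target$-minor-free graphs}\label{sec:density}

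In the next two lemmas, $G$ is a minimal counterexample and $U=V(G)\setminus X_G$. Since every base contains $G[X_G]$, we have
\begin{equation}\label{eq:two}
\rho(U)=\Phi(G)-|E(G[X_G])|\ge\Phi(G)-m(G)\ge2.
\end{equation}

\begin{lemma}\label{lem:conn}
Every fragment of $G$ has at least five boundary vertices, and every proper fragment with at least two vertices has at least six.
\end{lemma}
\begin{proof}
Suppose that $v\in U$ has degree at most four. A thick $(\le\!4)$-fragment of $G-v$ would be a thick proper $(\le\!5)$-fragment of $G$, and so $G-v$ is tame by Lemma~\ref{lem:nofive}. In $G-v$ we have $\rho(U\setminus\{v\})\ge2$ by~\eqref{eq:two}. By Observation~\ref{obs:core}(a), the fragment $U\setminus\{v\}$ of $G-v$ is thick. Hence its boundary is $X_G$, and Observation~\ref{obs:core}(c) gives a fan, and thus a cone, in $G-v$. Since $\Phi(G-v)\ge\Phi(G)$, this contradicts Observation~\ref{obs:min}.

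So all vertices of $U$ have degree at least five. Every fragment is then its own core, and the claim follows from tameness and Lemma~\ref{lem:nofive}.
\end{proof}

This is enough connectivity to delete and contract edges.

\begin{lemma}\label{lem:triangles}
Some vertex of $U$ has degree at most seven and is incident only with edges that lie in at least four triangles.
\end{lemma}
\begin{proof}
Call $v\in U$ \emph{removable} if $G-v$ has a cone. Suppose that $v$ is not removable. Then each component of $G[U]-v$ is adjacent to at most four roots. By Lemma~\ref{lem:conn}, it is a single vertex adjacent to $v$ and to exactly four roots. Hence $\rho(U)=\deg v-4$, and $\deg v\ge6$ by~\eqref{eq:two}. In particular, $U\ne\{v\}$, and so $U$ contains a vertex of degree five.

Let $v_0$ have the smallest degree among the vertices of $U$. We have shown that $v_0$ is removable, and that all vertices of $U$ are removable if $\deg v_0\ge6$.

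Let $v$ be removable and let $uv$ be an edge. Let $G/uv$ be obtained by contracting $v$ into $u$. Both $G-uv$ and $G/uv$ contain $G-v$, and thus they have cones. We claim that they are tame. Let $W$ be a $(\le\!4)$-fragment of one of them with $|W|\ge2$.
\begin{itemize}
\item In the case of $G-uv$, the set $W$ is a $(\le\!5)$-fragment of $G$, and so $W=U$ by Lemma~\ref{lem:conn}. But $U$ has five boundary vertices in $G-uv$, since this graph has a cone.
\item In the case of $G/uv$, either $u\in W$ and $W\cup\{v\}$ is a $(\le\!4)$-fragment of $G$, or $u\notin W$ and $W$ is a proper $(\le\!5)$-fragment of $G$. Both contradict Lemma~\ref{lem:conn}.
\end{itemize}
So Observation~\ref{obs:min} applies to both graphs. For $G-uv$, it gives $\Phi(G)\le m(G)+2\le10$. If $uv$ lies in $t$ triangles, then $\Phi(G/uv)=\Phi(G)+3-t$, and thus $t\ge4$.

It remains to show that $\deg v_0\le7$. If not, then every vertex of $U$ is removable. Each root has a neighbor in $U$, and the edge to it lies in at least four triangles, so each root has degree at least five. Hence $2|E(G)|\ge8|U|+25$, which contradicts $\Phi(G)\le10$.
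\end{proof}

The neighborhood of such a vertex contains the minor that we need.

\begin{lemma}\label{lem:local}
Let $H$ be a graph with at most seven vertices and minimum degree at least four, and let $S$ be a set of five of its vertices. Then $H$ has a model of $K_5^-$ with one vertex of $S$ in each branch set.
\end{lemma}
\begin{proof}
Let $J$ be the complement of $H[S]$, and let $D=V(H)\setminus S$. Each $s\in S$ has at least $\deg_Js$ neighbors in $D$, and so $J$ has maximum degree at most $|D|\le2$. We contract vertices of $D$ into $S$ so that all but at most one of the edges of $J$ appear. We may assume that $|E(J)|\ge2$.
\begin{itemize}
\item Suppose that $J$ consists of two independent edges and an isolated vertex. If a vertex of $D$ is adjacent to both ends of an edge of $J$, contract it into one of these ends. Otherwise, each vertex of $D$ has at most three neighbors in $S$, and so $D$ consists of two adjacent vertices. Contract $D$ into an end of an edge of $J$.
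\item Suppose that $|E(J)|\le3$ and that some vertex $a$ has degree two in $J$. Contracting both vertices of $D$ into $a$ creates both edges of $J$ at $a$.
\item Suppose that $|E(J)|\ge4$. Then $J$ is a path on five vertices or contains a cycle. In either case it has edges $ab$, $ac$, and $bb'$, all distinct, such that $a$, $b$, and $c$ have degree two in $J$. Contract a neighbor of $b'$ in $D$ into $b'$, and the other vertex of $D$ into $a$. This creates $ab$, $ac$, and $bb'$. If $|E(J)|=5$, then $J$ is a $5$-cycle, and the other edge at $b'$ is created as well.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Suppose that $G$ is a minimal counterexample, and let $v$ be the vertex given by Lemma~\ref{lem:triangles}. Its neighbors induce a graph $H$ with at most seven vertices and minimum degree at least four. By Lemma~\ref{lem:conn} and Menger's theorem, $v$ has a fan. Choose one with as few vertices as possible, so that each of its paths contains exactly one vertex of $H$. Apply Lemma~\ref{lem:local} to these five vertices, and extend the branch sets along the paths to the roots. Together with $B=\{v\}$, they form a cone whose base has at least nine edges. This contradicts $m(G)\le8$.
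\end{proof}

The density theorem follows by applying Theorem~\ref{thm:rooted} to the two sides of a $5$-cut in turn.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $G$ be a smallest graph for which the theorem fails. Suppose first that $G-X$ is disconnected for some set $X$ of five vertices. Take $X$ as the root set, and split $V(G)\setminus X$ into non-adjacent fragments $Y$ and $Z$. Since $G$ is $5$-connected, $R_Y$ and $R_Z$ have root set $X$, are tame, and have cones. Moreover,
$$\Phi(R_Y)+\rho(Z)=|E(G)|-4(n-5)\ge11.$$
Let $F$ be the base of a cone in $R_Y$ with $|E(F)|=m(R_Y)$, and let $H=R_Z\cup F$. Adding edges between roots does not affect tameness. We claim that $m(H)\ge9$. This is clear if $|E(F)|\ge9$. Otherwise, Theorem~\ref{thm:rooted} gives $|E(F)|\ge\Phi(R_Y)-1$. Hence $\Phi(H)=\rho(Z)+|E(F)|\ge10$, and the claim follows from Theorem~\ref{thm:rooted} applied to $H$.

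The cone in $R_Y$ shows that $H$, with a new vertex adjacent to all of $X$, is a minor of $G$. Since $m(H)\ge9$, the graph $G$ has a minor consisting of $K_5^-$ and two vertices adjacent to all of it. This is $\target$, a contradiction.

Therefore $G$ is $6$-connected, and deleting or contracting an edge leaves a $5$-connected graph. By minimality, $|E(G)|=4n-9$. Hence some vertex $v$ has degree at most seven, and $3n\le4n-9$ gives $n\ge9$. By minimality again, contracting any edge loses at least five edges, and so every edge lies in at least four triangles. Let $C$ be a component of the graph obtained by deleting $v$ and its neighbors. At least five neighbors of $v$ are adjacent to $C$. Lemma~\ref{lem:local} gives a model of $K_5^-$ in the neighborhood of $v$ with one of them in each branch set. With $\{v\}$ and $C$, it forms a model of $\target$, a contradiction.
\end{proof}

\section{6-colorability of $\target$-minor-free graphs}\label{sec:coloring}

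A graph is \emph{$7$-contraction-critical} if its chromatic number is seven and all its proper minors are $6$-colorable. We need the following classical result.

\begin{theorem}[Mader~\cite{Mad}]\label{thm:mader}
Every $7$-contraction-critical graph other than $K_7$ is $7$-connected.
\end{theorem}

\begin{lemma}\label{lem:oneK5}
A $7$-connected graph $G$ with no $\target$ minor has at most one clique of size five.
\end{lemma}
\begin{proof}
Suppose that $L_1$ and $L_2$ are two such cliques. If $|L_1\cap L_2|=4$, then $G-(L_1\cup L_2)$ is connected and adjacent to all six deleted vertices, and contracting it gives a $K_7^-$ minor. Otherwise, take five disjoint $L_1$--$L_2$ paths. At least two of them are non-trivial. Contracting these two to edges and the other three to vertices gives a $\target$ minor.
\end{proof}

The \emph{Moser spindle} consists of a $5$-cycle $v_1v_2v_3v_4v_5$, a vertex $v_2'$ adjacent to $v_1,v_2,v_3$, and a vertex $v_4'$ adjacent to $v_3,v_4,v_5$. The following fact is from Kawarabayashi and Toft~\cite{KT}; we include a proof.

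\begin{lemma}\label{lem:spindle}
If a $7$-vertex graph has no independent set of size three and no clique of size four, then it contains the Moser spindle.
\end{lemma}
\begin{proof}
The complement $J$ has no triangle and no independent set of size four. It suffices to partition $V(J)$ into five sets of sizes $2,2,1,1,1$, in this cyclic order, so that each edge of $J$ joins consecutive sets.

The graph $J$ is not bipartite, and so it has an induced cycle $C$ of length five or seven. If $C=c_1\ldots c_7$, take $\{c_1,c_3\},\{c_2,c_4\},\{c_5\},\{c_6\},\{c_7\}$. Otherwise, let $y$ and $y'$ be the vertices outside $C$. Their neighborhoods on $C$ are independent, and so they lie in the neighborhoods on $C$ of some vertices $c$ and $c'$ of $C$, respectively. We are done if $c$ and $c'$ can be chosen adjacent, by putting $y$ with $c$ and $y'$ with $c'$.

If $yy'\notin E(J)$, then $c$ and $c'$ are adjacent, since otherwise $y$, $y'$, and two non-adjacent vertices of $C$ including $c$ and $c'$ form an independent set. If $yy'\in E(J)$, then the two neighborhoods on $C$ are disjoint. They extend to disjoint independent pairs, and such pairs are the neighborhoods of adjacent vertices of $C$.
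\end{proof}

\begin{lemma}\label{lem:seven}
In a $7$-contraction-critical graph $G$ with no $\target$ minor, every vertex $v$ of degree seven lies in a clique of size five.
\end{lemma}
\begin{proof}
Let $H$ be the subgraph induced by the neighbors of $v$, and suppose that $H$ has no clique of size four. Every $6$-coloring of $G-v$ uses all six colors on $H$. For a non-empty independent set $I$ of $H$, contracting $I\cup\{v\}$ yields a $6$-coloring of $G-v$ in which $I$ is monochromatic. Hence $|I|\le2$, as observed by Dirac~\cite{Dir}.

By Lemma~\ref{lem:spindle}, the graph $H$ contains the Moser spindle, labeled as above. Since $H$ has no clique of size four, $v_1$ and $v_3$ are not adjacent. Take a $6$-coloring of $G-v$ in which they have the same color. The other five vertices of $H$ then receive the other five colors. Any two of these five are joined by a path that uses only their two colors, since otherwise a Kempe change would free a color for $v$.

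Choose such paths $P$ from $v_2$ to $v_4'$, $Q$ from $v_4$ to $v_2'$, and $R$ from $v_2$ to $v_4$. Because of their colors, all three avoid $v_1$, $v_3$, and $v_5$, the paths $P$ and $Q$ are disjoint, and $R$ avoids $v_2'$ and $v_4'$. Let $R_0$ be a shortest subpath of $R$ from $P$ to $Q$. Let $A$ consist of the vertices of $P-v_4'$ and the internal vertices of $R_0$, and let $B=V(Q-v_2')$. The sets
$$\{v\},\quad A,\quad B,\quad\{v_2'\},\quad\{v_4'\},\quad\{v_3\},\quad\{v_1,v_5\}$$
are connected and pairwise disjoint. Any two of them are adjacent, except possibly for the pairs $\{v_2'\},\{v_4'\}$ and $\{v_3\},\{v_1,v_5\}$. They form a model of $\target$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
Suppose that $G$ is a smallest graph that has no $\target$ minor and is not $6$-colorable. Then $G$ is $7$-contraction-critical and $G\ne K_7$, and so $G$ is $7$-connected by Theorem~\ref{thm:mader}. By Lemmas~\ref{lem:oneK5} and~\ref{lem:seven}, at most five vertices have degree seven, and all others have degree at least eight. Hence $2|E(G)|\ge8|V(G)|-5$, and Theorem~\ref{thm:density} gives a $\target$ minor in $G$, a contradiction.
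\end{proof}

\end{document}
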